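\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Proper mappings onto the symmetrized polydisc]
{Proper mappings onto the symmetrized polydisc via the resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Edigarian--Zwonek classification of
proper holomorphic mappings from the polydisc, and from the
symmetrized polydisc, onto the symmetrized polydisc. It rests on the
maximum principle applied to the resultant of two polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\DD\subset\CC$ is the open unit disc and
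$\pi_n:\CC^n\to\CC^n$, $n\ge1$, is the mapping whose coordinates are
the elementary symmetric polynomials. With $s\in\CC^n$ we associate
the polynomial
\begin{equation*}
p_s(t):=t^n-s_1t^{n-1}+\dots+(-1)^ns_n,
\end{equation*}
so that $s=\pi_n(\lambda)$ means $p_s(t)=\prod_{j=1}^n(t-\lambda_j)$.
The {\it symmetrized polydisc} $\GG_n:=\pi_n(\DD^n)$ is thus the
bounded domain of those $s$ for which all roots of $p_s$ lie in $\DD$.
The mapping $\pi_n:\DD^n\to\GG_n$ is proper. All Blaschke products
below are understood to be non-constant.

Our aim is a short proof of the following theorem of Edigarian and
Zwonek \cite{EZ}.

\begin{theorem}\label{thm:1}
A holomorphic mapping $f:\GG_n\to\GG_n$ is proper exactly when
\begin{equation}\label{eq:1}
f\big(\pi_n(\lambda)\big)=\pi_n\big(B(\lambda_1),\dots,B(\lambda_n)\big),
\quad\lambda\in\DD^n,
\end{equation}
for some finite Blaschke product $B$. It is an automorphism exactly
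when \eqref{eq:1} holds with $B$ an automorphism of $\DD$.
\end{theorem}

Every finite Blaschke product $B$ does define, by \eqref{eq:1}, a
holomorphic mapping $f_B:\GG_n\to\GG_n$. Indeed, as in
\cite[Section~2]{CG}, the coordinates of $f_B$ are polynomials in the
power sums
\begin{equation*}
\sum_{j=1}^nB(\lambda_j)^m=\frac1{2\pi i}\int_{\partial\DD}
B(t)^m\frac{p_s'(t)}{p_s(t)}\,dt,\quad s=\pi_n(\lambda),
\end{equation*}
and these are holomorphic in $s\in\GG_n$.

Theorem~\ref{thm:1} will be deduced from a second result of \cite{EZ},
which we also prove in full.

\begin{theorem}\label{thm:2}
A holomorphic mapping $f:\DD^n\to\GG_n$ is proper exactly when
\begin{equation}\label{eq:2}
f(z)=\pi_n\big(B_1(z_1),\dots,B_n(z_n)\big),\quad z\in\DD^n,
\end{equation}
for some finite Blaschke products $B_1,\dots,B_n$.
\end{theorem}

For $n=2$ the automorphisms were found by Jarnicki and Pflug \cite{JP}
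and the proper mappings by Edigarian \cite{Edi}. The proof in
\cite{EZ} adapts the method of Remmert and Stein (\cite{RS}, see also
\cite{Nar}). It first describes holomorphic mappings into
$\partial\GG_n$, using induction on $n$ and plurisubharmonic
functions, and finds that the associated polynomials share a root. It
then expresses that root as a quotient of Jacobian minors, carries
differential identities for the minors from the boundary to the
interior, and removes the singularities of the quotient. The same
method was extended to bounded planar domains by Chakrabarti and Gorai
\cite{CG}, and to Riemann surfaces by Bharali, Biswas, Divakaran and
Janardhanan \cite{BBDJ}.

From \cite{RS} we keep the idea of sending one variable to the
boundary and using Montel's theorem and the maximum principle. From
\cite{EZ} we keep the shared root on the unit circle. Here it comes
directly from Hurwitz's theorem, because the hyperplanes
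$\{s:p_s(c)=0\}$, $|c|=1$, miss $\GG_n$. These hyperplanes are known
from the proof that $\GG_n$ is linearly convex (see \cite{NPZ},
\cite{Zwo}). Two steps appear to be new. We carry the shared root to
the interior by a single function, a resultant, and we continue the
local roots to the whole disc by reading them off the first coordinate
of $f$. These steps replace all the work with minors, differential
identities and removable singularities.

\section{Proofs}

Let $R(s,s')$ be the resultant of $p_s$ and $p_{s'}$. It is the
polynomial on $\CC^n\times\CC^n$ given by
\begin{equation*}
R\big(\pi_n(\lambda),\pi_n(\mu)\big)=\prod_{k,l=1}^n(\lambda_k-\mu_l),
\end{equation*}
and it vanishes precisely when $p_s$ and $p_{s'}$ have a common root.
Since $\overline{\GG}_n=\pi_n(\overline\DD^n)$, for each
$s\in\partial\GG_n$ the polynomial $p_s$ has a root on $\partial\DD$.

\begin{remark}\label{rem:3}
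We use three textbook facts.
\begin{itemize}
\item[(a)] (Hurwitz) A locally uniform limit of zero-free holomorphic
functions on a domain in $\CC^m$ is zero-free or identically zero.
\item[(b)] A proper holomorphic mapping between domains in $\CC^n$ is
open and surjective (see \cite[Section~15.1]{Rud}).
\item[(c)] (Fatou) The proper holomorphic self-mappings of $\DD$ are
the finite Blaschke products.
\end{itemize}
\end{remark}

For $n=1$ both theorems follow from (c), so let $n\ge2$.

\begin{lemma}\label{lem:4}
Let $f:\DD^n\to\GG_n$ be proper and holomorphic. If $z,w\in\DD^n$ and
$z_j=w_j$ for some $j$, then $R\big(f(z),f(w)\big)=0$.
\end{lemma}

\begin{proof}
We may take $j=n$. Fix $x,y\in\DD^{n-1}$ and consider the holomorphic
function
\begin{equation*}
g(\zeta):=R\big(f(x,\zeta),f(y,\zeta)\big),\quad\zeta\in\DD.
\end{equation*}
We must show that $g\equiv0$. By the maximum principle it suffices to
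show that every sequence $\zeta_\nu\in\DD$ with $|\zeta_\nu|\to1$ has
a subsequence along which $g$ tends to $0$.

By Montel's theorem we may assume that $f(\cdot,\zeta_\nu)\to\phi$
locally uniformly on $\DD^{n-1}$. As $f$ is proper,
$\phi(x)\in\partial\GG_n$, so $p_{\phi(x)}(c)=0$ for some
$c\in\partial\DD$. The holomorphic functions
$u\mapsto p_{f(u,\zeta_\nu)}(c)$ have no zeros in $\DD^{n-1}$, because
$c\notin\DD$. Their limit $u\mapsto p_{\phi(u)}(c)$ vanishes at $x$,
so by (a) it also vanishes at $y$. Thus $c$ is a common root of
$p_{\phi(x)}$ and $p_{\phi(y)}$, and
$g(\zeta_\nu)\to R\big(\phi(x),\phi(y)\big)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
A mapping of the form \eqref{eq:2} is a composition of proper
mappings, hence proper.

Conversely, let $f$ be proper. Since $f$ is open and the discriminant
of $p_s$ is a non-zero polynomial in $s$, there is an $a\in\DD^n$ such
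that $p_{f(a)}$ has only simple roots. The implicit function theorem
gives a polydisc $U=U_1\times\dots\times U_n\subset\DD^n$ centred at
$a$ and $r_1,\dots,r_n\in\OO(U)$ with
\begin{equation*}
f=\pi_n(r_1,\dots,r_n)\quad\text{on }U.
\end{equation*}
No $r_k$ is constant: if $r_k\equiv c$, the open set $f(U)$ would lie
in the hyperplane $\{s:p_s(c)=0\}$.

Fix $j$. By Lemma~\ref{lem:4},
\begin{equation*}
\prod_{k,l=1}^n\big(r_k(z)-r_l(w)\big)=0\quad\text{on }
\{(z,w)\in U\times U:z_j=w_j\}.
\end{equation*}
This set is a polydisc of dimension $2n-1$, so one factor vanishes on
it identically. That is, for some $k$ and $l$ we have $r_k(z)=r_l(w)$
whenever $z_j=w_j$. Hence $r_k$ depends on $z_j$ alone. As no $r_k$ is
constant, different indices $j$ give different indices $k$. After
renumbering the roots we may therefore write $r_j=r_j(z_j)$,
$j=1,\dots,n$.

The first coordinate of $f$ is now $f_1(z)=r_1(z_1)+\dots+r_n(z_n)$ on
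$U$. So $r_j$ is the restriction to $U_j$ of the holomorphic function
\begin{equation*}
B_j(\zeta):=f_1(a_1,\dots,a_{j-1},\zeta,a_{j+1},\dots,a_n)
-\sum_{k\ne j}r_k(a_k),\quad\zeta\in\DD.
\end{equation*}
Thus \eqref{eq:2} holds on $U$, and by the identity principle on all
of $\DD^n$. In particular $B_j(z_j)$ is a root of $p_{f(z)}$, so
$B_j(\DD)\subset\DD$. If $|z_j|\to1$ while the other variables stay
fixed, then $f(z)$ leaves every compact subset of $\GG_n$, and
\eqref{eq:2} forces $|B_j(z_j)|\to1$. By (c), $B_j$ is a finite
Blaschke product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $f$ is proper, then so is $f\circ\pi_n$, and Theorem~\ref{thm:2}
gives finite Blaschke products with
$f(\pi_n(\lambda))=\pi_n(B_1(\lambda_1),\dots,B_n(\lambda_n))$. The
first coordinate $\sum_jB_j(\lambda_j)$ is then symmetric in
$\lambda$. Evaluating it at the permutations of $(\zeta,0,\dots,0)$
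shows that $B_j=B_1+c_j$ with constants $c_j$. Both $B_j$ and $B_1$
map $\DD$ onto $\DD$, so $c_j=0$. This is \eqref{eq:1}.

Conversely, if \eqref{eq:1} holds, then $f\circ\pi_n$ is proper. Hence
$f^{-1}(K)=\pi_n\big((f\circ\pi_n)^{-1}(K)\big)$ is compact for every
compact $K\subset\GG_n$, and $f$ is proper.

Finally, an automorphism $f$ is proper, so $f=f_B$ for some $B$.
Applying \eqref{eq:1} to the points $(\zeta,\dots,\zeta)$ shows that
$B$ is injective, hence an automorphism of $\DD$. Conversely, if $B$
is an automorphism of $\DD$, then $f_B$ has the holomorphic inverse
$f_{B^{-1}}$.
\end{proof}

\section{The case of planar domains}

The argument needs no regularity of the boundary, so it also gives the
generalization due to Chakrabarti and Gorai
\cite[Theorem~1.2 and Corollary~1.3]{CG}.

\begin{remark}
Let $D_1,\dots,D_n,G\subset\CC$ be bounded domains and let
$f:D_1\times\dots\times D_n\to\pi_n(G^n)$ be proper and holomorphic.
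In the proof of Lemma~\ref{lem:4} let $\zeta_\nu\to\partial D_n$. The
root $c$ then lies on $\partial G$, and the rest is unchanged. The
proof of Theorem~\ref{thm:2} yields
$f(z)=\pi_n(B_1(z_1),\dots,B_n(z_n))$ with proper holomorphic
$B_j:D_j\to G$. If $D_1=\dots=D_n$ and $f$ is symmetric, then as
before $B_j=B_1+c_j$. By (b) we get $G+c_j=G$, so $c_j=0$ because $G$
is bounded.
\end{remark}

\end{document}
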